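\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Conjecture}{Conjecture}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of Saitoh's conjecture]
{An elementary proof of Saitoh's conjecture for conjugate Hardy $H^{2}$ kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Saitoh conjectured, and Guan proved, that on a multiply connected planar regular
region the conjugate Hardy $H^{2}$ kernel is strictly larger on the diagonal than
$\pi$ times the Bergman kernel. In this article, we derive the inequality and its
strictness by integrating one pointwise sum-of-squares identity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $D\subset\mathbb{C}$ is a regular region, i.e.\ a bounded domain whose
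boundary consists of $n$ disjoint analytic Jordan curves. We write $G(z,w)$ for its
negative Green's function, so that $G(z,w)-\log|z-w|$ is harmonic in $z$, and
$\partial_{\nu}$ for the outer normal derivative in $z$.

The Hardy class $H_{2}^{(c)}(D)$ consists of the holomorphic functions $f$ on $D$
for which $|f|^{2}$ has a harmonic majorant. For $w\in D$, it is a Hilbert space
under the norm
\[
\|f\|_{w}^{2}=\frac{1}{2\pi}\int_{\partial D}
\frac{|f(z)|^{2}}{\partial_{\nu}G(z,w)}\,|dz|,
\]
computed from nontangential boundary values. The conjugate Hardy $H^{2}$ kernel
$\hat{R}(\cdot,\bar{w})$ is the element of this space which represents evaluation
at $w$ (see \cite{Saitoh88}):
\begin{equation}\label{equ:reproducing}
f(w)=\frac{1}{2\pi}\int_{\partial D}
\frac{f(z)\overline{\hat{R}(z,\bar{w})}}{\partial_{\nu}G(z,w)}\,|dz|,
\qquad f\in H_{2}^{(c)}(D).
\end{equation}
The Bergman kernel of $D$ with respect to the area measure $dA$ is denoted by
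$B(z,\bar{w})$. We abbreviate $\hat{R}(w)=\hat{R}(w,\bar{w})$ and
$B(w)=B(w,\bar{w})$.

The following conjecture of Saitoh is recorded in \cite{yamada98} (see also
\cite{Saitoh88}).

\begin{Conjecture}\label{conj:saitoh}
Let $n>1$. Then $\hat{R}(w)>\pi B(w)$ at every point $w\in D$.
\end{Conjecture}

It was settled by Guan \cite{guan-saitoh}, and weighted versions were obtained by
Guan and Yuan \cite{guan-yuan}. Guan's proof has two substantial inputs: the
concavity of minimal $L^{2}$ integrals on the sublevel sets of $G$
\cite{guan-effect}, and the equality case of Suita's conjecture, due to Guan and
Zhou \cite{guan-zhou}. Both come from $L^{2}$ estimates for $\bar{\partial}$.
They can be replaced by results on the variation of the Bergman kernels of the
sublevel sets (see \cite{MY,BL,Dong}). Deng, Huang and Liu \cite{DHL} recently
gave a one-variable treatment of this variation, based on Hadamard's first and
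second variation formulas and an analysis of the critical levels of $G$.

The purpose of this article is a direct proof, which uses none of these results.

\begin{Theorem}[Guan \cite{guan-saitoh}]\label{thm:saitoh}
Conjecture \ref{conj:saitoh} is true.
\end{Theorem}

The new ingredient is the pointwise identity in Lemma \ref{lem:squares}. Its
integral over $D$ gives the inequality, and the vanishing of its two squares gives
a conformal map of $D$ onto the disc. No $\bar{\partial}$-equation is solved, no
variation formula is needed, and the critical points of $G$ play no role.

As in \cite{guan-saitoh}, we use $B(\cdot,\bar{w})$ as a test function in
\eqref{equ:reproducing}. Completing squares against a function of $G$ is in the
spirit of Picone's identity and of the choice of weights in
\cite{Blocki,guan-zhou}; a different two-square formula, for the second variation
of the Bergman kernel, appears in \cite[Corollary 2.2]{DHL}. Our last step, which
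obtains a Riemann map from a real-valued holomorphic product, is a classical
device that is also used in \cite[Corollary 3.2]{DHL}.

\section{Preparations}

We fix $w\in D$ and write $G=G(\cdot,w)$. Subscripts $z$ and $\bar{z}$ denote
Wirtinger derivatives. We use two standard facts. A harmonic function which is
defined in $D$ near $\partial D$ and tends to $0$ there extends harmonically
across $\partial D$ (Schwarz reflection). Moreover,
$\partial_{\nu}G=|\nabla G|=2|G_{z}|>0$ on $\partial D$ (Hopf's lemma).

\subsection{A potential for the Bergman kernel}

Let $h$ be the complex-valued harmonic function on $D$ with boundary values
$1/(\pi(\bar{z}-\bar{w}))$, and put
\[
u(z)=h(z)-\frac{1}{\pi(\bar{z}-\bar{w})}.
\]
Then $u$ is harmonic on $D\setminus\{w\}$ and vanishes on $\partial D$, so $u$ and
$h$ extend harmonically across $\partial D$. The next lemma is a form of
Schiffer's classical formula $B=\frac{2}{\pi}G_{z\bar{w}}$ (see \cite{Schiffer});
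we include a proof.

\begin{Lemma}\label{lem:bergman}
We have $B(\cdot,\bar{w})=h_{z}$. In particular, $B(\cdot,\bar{w})$ is holomorphic
near $\bar{D}$ and equals $u_{z}$ on $\bar{D}\setminus\{w\}$.
\end{Lemma}

\begin{proof}
The function $h_{z}$ is holomorphic near $\bar{D}$, so it suffices to check the
reproducing property. Let $f\in L^{2}(D)$ be holomorphic, and let
$D_{\varepsilon}=\{G<-\varepsilon\}$ with $\varepsilon>0$ small. Since
$f\overline{h_{z}}=(f\bar{h})_{\bar{z}}$, the formulas of Stokes and Cauchy give
\[
\int_{D_{\varepsilon}}f\overline{h_{z}}\,dA
=\frac{1}{2i}\int_{\partial D_{\varepsilon}}f\bar{h}\,dz
=f(w)+\frac{1}{2i}\int_{\partial D_{\varepsilon}}f\bar{u}\,dz.
\]
On $\partial D_{\varepsilon}$ we have $u=O(\varepsilon)$. By the coarea formula,
$\int_{\partial D_{\varepsilon}}|f|\,|dz|$ is an integrable function of
$\varepsilon$ near $0$. Hence the last term tends to $0$ along some sequence
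$\varepsilon\to0$, and $\int_{D}f\overline{h_{z}}\,dA=f(w)$.
\end{proof}

\subsection{A sum of two squares}

On $D\setminus\{w\}$, define
\[
a=\frac{1}{1-e^{2G}},\qquad b=\frac{e^{2G}}{1-e^{2G}},\qquad
Q=\frac{|(au)_{z}|^{2}}{a}+\frac{|(bu)_{\bar{z}}|^{2}}{b}.
\]
The weights $a$ and $b$ are positive, and $a=b+1$. They are suggested by the unit
disc with $w=0$, where $au=-1/(\pi\bar{z})$ and $bu=-z/\pi$, so that $Q=0$.

\begin{Lemma}\label{lem:squares}
On $D\setminus\{w\}$,
\begin{equation}\label{equ:squares}
|u_{z}|^{2}+(b|u|^{2})_{z\bar{z}}=Q.
\end{equation}
\end{Lemma}

\begin{proof}
The function $p=2G_{z}$ is holomorphic on $D\setminus\{w\}$, so
\[
a_{z}=b_{z}=abp,\qquad a_{\bar{z}}=b_{\bar{z}}=ab\bar{p},\qquad
b_{z\bar{z}}=ab(a+b)|p|^{2}.
\]
As $u$ is harmonic, $(|u|^{2})_{z\bar{z}}=|u_{z}|^{2}+|u_{\bar{z}}|^{2}$. The
product rule and $a=b+1$ now give
\begin{align*}
|u_{z}|^{2}+(b|u|^{2})_{z\bar{z}}
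&=a|u_{z}|^{2}+b|u_{\bar{z}}|^{2}
+2ab\,\mathrm{Re}\bigl(\bar{p}\,(u_{z}\bar{u}+u\overline{u_{\bar{z}}})\bigr)
+ab(a+b)|pu|^{2}\\
&=a|u_{z}+bpu|^{2}+b|u_{\bar{z}}+a\bar{p}u|^{2}.
\end{align*}
This equals $Q$, because $(au)_{z}=a(u_{z}+bpu)$ and
$(bu)_{\bar{z}}=b(u_{\bar{z}}+a\bar{p}u)$.
\end{proof}

\subsection{The boundary term}

\begin{Lemma}\label{lem:boundary}
The function $V=b|u|^{2}$ extends smoothly to $\bar{D}$, and
\[
\int_{D}V_{z\bar{z}}\,dA=-\pi\|B(\cdot,\bar{w})\|_{w}^{2}.
\]
\end{Lemma}

\begin{proof}
Near $w$, both $b/|z-w|^{2}$ and $(\bar{z}-\bar{w})u$ are smooth, hence so is $V$.

The function $1-e^{2G}$ vanishes on $\partial D$ and has nonzero gradient there.
Since $u$ also vanishes on $\partial D$, near $\partial D$ we can write
$u=(1-e^{2G})v$ with $v$ smooth. Thus $V=e^{2G}(1-e^{2G})|v|^{2}$ is smooth up to
the boundary. On $\partial D$ we have $u_{z}=-2G_{z}v$, so
$|u_{z}|=|v|\,\partial_{\nu}G$ and
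\[
\partial_{\nu}V=-2|v|^{2}\partial_{\nu}G=-\frac{2|u_{z}|^{2}}{\partial_{\nu}G}.
\]
By the divergence theorem and Lemma \ref{lem:bergman},
\[
\int_{D}V_{z\bar{z}}\,dA=\frac{1}{4}\int_{\partial D}\partial_{\nu}V\,|dz|
=-\frac{1}{2}\int_{\partial D}\frac{|B(z,\bar{w})|^{2}}{\partial_{\nu}G}\,|dz|
=-\pi\|B(\cdot,\bar{w})\|_{w}^{2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:saitoh}}

The first step gives $\hat{R}(w)\geq\pi B(w)$ for all $n$. The second shows that
equality forces $n=1$.

\medskip
\textbf{Step 1.}
Integrate \eqref{equ:squares} over $D$. By Lemma \ref{lem:bergman},
$\int_{D}|u_{z}|^{2}\,dA=B(w)$, so Lemma \ref{lem:boundary} yields
\begin{equation}\label{equ:identity}
B(w)-\pi\|B(\cdot,\bar{w})\|_{w}^{2}=\int_{D}Q\,dA.
\end{equation}
Being holomorphic near $\bar{D}$, the function $B(\cdot,\bar{w})$ belongs to
$H_{2}^{(c)}(D)$. Insert it in \eqref{equ:reproducing} and apply the
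Cauchy--Schwarz inequality. As $\|\hat{R}(\cdot,\bar{w})\|_{w}^{2}=\hat{R}(w)$,
we get
\begin{equation}\label{equ:main}
\pi B(w)^{2}\leq\pi\hat{R}(w)\|B(\cdot,\bar{w})\|_{w}^{2}
=\hat{R}(w)\Bigl(B(w)-\int_{D}Q\,dA\Bigr).
\end{equation}
Since $B(w)>0$ and $Q\geq0$, it follows that $\hat{R}(w)\geq\pi B(w)$.

\medskip
\textbf{Step 2.}
Suppose that $\hat{R}(w)=\pi B(w)$. Then \eqref{equ:main} forces $Q\equiv0$, which
means that $a\bar{u}$ and $bu$ are holomorphic on the connected set
$D\setminus\{w\}$. Their product $ab|u|^{2}$ is holomorphic, nonnegative and not
identically zero, so it equals $c^{2}$ for some constant $c>0$. The holomorphic
function $\varphi=bu/c$ therefore satisfies
\[
|\varphi|^{2}=\frac{b}{a}=e^{2G}.
\]
Consequently $\varphi$ extends across $w$ with a simple zero, has no other zero,
and satisfies $|\varphi|<1$ on $D$ and $|\varphi|\to1$ at $\partial D$. It is thus
a proper holomorphic map of degree one from $D$ to the unit disc, i.e.\ a
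biholomorphism. Hence $n=1$, and the theorem follows. \qed

\begin{Remark}
Dividing \eqref{equ:main} by $B(w)$ and using $\hat{R}(w)\geq\pi B(w)$ gives a
lower bound for the gap:
\[
\hat{R}(w)-\pi B(w)\geq\pi\int_{D}Q\,dA.
\]
By Step 2, the right-hand side is positive whenever $n>1$.
\end{Remark}

\end{document}
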